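\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\FS}{\mathcal{O}}
\newcommand{\perm}{\mathfrak{S}}
\newcommand{\tens}{\otimes}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pps}[theorem]{Proposition}
\newtheorem{crl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notat}[theorem]{Notation}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

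\title{Diagonal ideals for any number of points:\\ resolutions and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a smooth quasi-projective surface $X$ and all $n$ and $k$, we construct an explicit equivariant right resolution of the $k$-th power of the ideal $\mc I_{\Delta_n}$ of the big diagonal of $X^n$. Its terms are built from Schur functors of $\Omega^1_X$, which we determine. Taking invariants resolves $(\mc I^k_{\Delta_n})^{\perm_n}$; Scala had resolved $(\mc I_{\Delta_n})^{\perm_n}$ for $n=3,4$. In dimension at least three we show that the same complex is not exact for $k=1$ and large $n$, and we modify it to obtain a resolution in every dimension. We also prove effective vanishing and regularity bounds for diagonal ideals of a projective surface, for every $n$. For the plane they are exact: $\mc I^k_{\Delta_n}$ has regularity $(k+1)(n-1)$.
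\end{abstract}

\section*{Introduction}
Let $X$ be a smooth quasi-projective variety of dimension $d$. Write $\mc I_{ij}$ for the ideal of the pairwise diagonal $x_i=x_j$ in $X^n$, and $\mc I_{\Delta_n}=\bigcap_{i<j}\mc I_{ij}$ for the ideal of the big diagonal. When $X$ is a surface, the powers of this ideal compute the cohomology of determinant line bundles on the Hilbert scheme. Indeed, if $\mu:X^{[n]}\to S^nX$ is the Hilbert--Chow morphism and $\epsilon_n$ is the sign representation, then by \cite[Theorem 1.7]{Sca15}
\begin{equation}\label{eq:HC}\tag{$\ast$}
\mathbf R\mu_*(\det\FS_X^{[n]})^{\tens k}\simeq(\mc I^k_{\Delta_n}\tens\epsilon_n^k)^{\perm_n}.
\end{equation}
To use this formula one needs to resolve the right hand side by sheaves whose cohomology can be computed on $X$. Scala resolved $(\mc I_{\Delta_n})^{\perm_n}$ in this way for $n=3$ and $n=4$, in any dimension \cite[Theorems 3.14, 3.19]{Sca15}. His proof analyses a spectral sequence of multitors, one subgraph of the complete graph at a time. In this article we treat all $n$ and all $k$, and we work on $X^n$, before taking invariants.

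For a finite set $B$, let $\Lie(B)$ be the multilinear part of the free Lie superalgebra on odd generators $\xi_i$, $i\in B$. Let $\Lie(B)_{ij}$ be its intersection with the ideal generated by $[\xi_i,\xi_j]$. On $X^B$ we set
\begin{equation}\label{eq:G}\tag{$\ast\ast$}
\mc G_B:=\big(\Lie(B)\tens\FS_{X^B}\big)\Big/\sum_{\{i,j\}\subseteq B}\Lie(B)_{ij}\tens\mc I_{ij}^k .
\end{equation}
Let $\mc C^p_n$ be the direct sum of the sheaves $\boxtimes_{B\in P}\mc G_B$ over the partitions $P$ of $\{1,\dots,n\}$ into $n-p$ blocks. The bracket makes $\mc C_n^\bullet$ a Chevalley--Eilenberg complex.

\medskip\noindent
{\bf Theorems \ref{thm:res} and \ref{thm:char}.} {\it Let $X$ be a smooth quasi-projective surface. For all $n,k\geq1$ the $\perm_n$-equivariant complex
$$0\to\mc I^k_{\Delta_n}\to\mc C^0_n\to\mc C^1_n\to\cdots\to\mc C^{n-1}_n\to0$$
is exact. For $|B|=b$, the sheaf $\mc G_B$ is supported on the small diagonal. It is filtered by Schur functors of $\Omega^1_X$, with multiplicities given by \eqref{eq:charG} and total rank $b^{b-3}(k(k+1))^{b-1}$.}

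\medskip\noindent
The invariants form a resolution $\mbb I^\bullet_n$ of $(\mc I^k_{\Delta_n})^{\perm_n}$, with one summand for each partition of the integer $n$ (corollary \ref{crl:inv}). Since Scala's two resolutions exist in every dimension, one may ask whether the hypothesis $d=2$ can be dropped. The answer has two parts.

\medskip\noindent
{\bf Theorems \ref{thm:anydim} and \ref{thm:fail}.} {\it In every dimension, $\bigcap_{i<j}\mc I_{ij}^k$ has an equivariant right resolution of length at most $n-1$ by sums of exterior products of sheaves which are supported on small diagonals and filtered by Schur functors of $\Omega^1_X$. However, for $k=1$, the complex $\mc C^\bullet_n$ is a resolution for all $n$ if and only if $d\leq2$. If $d$ and $n$ are large, even $\mbb I^\bullet_n$ is not a resolution.}

\medskip
Our last results concern a projective surface with a very ample line bundle $\FS_X(1)$. We prove a vanishing theorem for $\bigcap\mc I_{ij}^{k_{ij}}$ with arbitrary exponents (theorem \ref{thm:van}). Combined with the resolution, it gives the following.

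\medskip\noindent
{\bf Theorem \ref{thm:reg}.} {\it Let $\kappa$ be an integer such that $K_X^{-1}(\kappa)$ is nef. For all $n\geq2$ and $k\geq1$,
$$\reg(\mc I^k_{\Delta_n})\leq(k+1)(n-1)+\kappa+3,\qquad
\reg\big((\mc I^k_{\Delta_n})^{\perm_n}\big)\leq2\lceil k/2\rceil(n-1)+\kappa+3 .$$
Both are equalities for $(\mbb P^2,\FS(1))$ and $\kappa=-3$. They are also equalities whenever $k=1$ and $K_X\simeq\FS_X(\kappa)$.}

\medskip\noindent
For surfaces with cyclic Picard group, both bounds are smaller by $2n-2$ than those of \cite[Corollary 4.10]{Sca15}. The bound given there for $\mc I^k_{\Delta_n}$ requires $n\leq7$, and \cite[Remark 4.12]{Sca15} asks for a good bound for general $n$. Scala also gives bounds in terms of higher order very ampleness. Ours use powers of one very ample bundle, and do not imply those in all cases.

Chevalley--Eilenberg complexes on the powers of a curve are familiar from \cite{BD04}. For $X=\mbb A^1$, the exactness of $\mc C^\bullet_n$ is a Koszul property of the kind conjectured in \cite{DFR21} and proved in \cite{DFKR24}. Our proof for surfaces combines Haiman's freeness theorem \cite{Hai01} with the argument of the acyclicity lemma \cite{PS73}. Ercan \cite{Erc26} has used large punctual families to disprove Haiman's conjectures on polygraphs and isospectral Hilbert schemes for $d\geq3$. Theorem \ref{thm:fail} concerns the radical ideal $\mc I_{\Delta_n}$, but its obstruction is also an excess of fibre dimension, detected as in Burch's inequality \cite{Bur72} and supplied by Iarrobino's compressed algebras \cite{Iar84}. The induction on edges in section \ref{sec:app} is inspired by the approximations of Derksen and Sidman \cite{DS04}, and the use of the ambient projective space by Ein and Lazarsfeld \cite{EL93}.

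\begin{conventions}
i) The ground field is $\mbb C$ and $0\in\mbb N$. Permutations of graded objects obey the Koszul sign rule. A \emph{resolution} is a complex in degrees $\geq0$ with cohomology only in degree $0$.

\noindent ii) We write $\pi:X^n\to S^nX$ for the quotient map and $\mc F^{\perm_n}$ for $(\pi_*\mc F)^{\perm_n}$. The line bundle $\mc D_L$ is the descent of $L^{\boxtimes n}$ to $S^nX$.

\noindent iii) $W$ is the space of linear forms on $\mbb A^d$. For a representation $M$ of $GL(W)$, we write $M(\Omega^1_X)$ for the bundle associated to $M$ and $\Omega^1_X$. For $d=2$, $\ch M$ is the character of $M$, in the variables $q,t$.
\end{conventions}

\section{The Chevalley--Eilenberg complex of the big diagonal}
In this section $d\geq1$ is arbitrary and $k\geq1$ is fixed.

\subsection{Construction}
\begin{notat}
For a nonempty finite set $S$, let $\delta_S\subseteq X^S$ be the small diagonal and $\mf m$ its ideal. Put $\mc J_S:=\bigcap_{\{i,j\}\subseteq S}\mc I_{ij}^k$. When $S=\{1,\dots,n\}$ we use the index $n$ instead of $S$.
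\end{notat}

The sheaf $\mc G_B$ of \eqref{eq:G} is $\FS_X$ if $|B|=1$, and $\FS_{X^2}/\mc I_{12}^k$ if $|B|=2$. For disjoint $B,B'$ the bracket induces a morphism $\mc G_B\boxtimes\mc G_{B'}\to\mc G_{B\sqcup B'}$. We define
$$\mc C^\bullet_S:=\bigoplus_P\ \boxtimes_{B\in P}\ \mc G_B[1-|B|],$$
where $P$ runs over the partitions of $S$. The differential is the Chevalley--Eilenberg differential: it is the signed sum, over pairs of blocks, of the brackets merging the two blocks. It is $\FS_{X^S}$-linear and equivariant.

\begin{remark}\label{rmk:lie}
Let $X=\Spec A$, let $I\subseteq A\tens A$ be the ideal of the diagonal, and let $U$ be a super vector space. Consider the free Lie superalgebra on $U\tens A$, with parity reversed and placed in weight one. Its part of weight two is $S^2(U\tens A)$. Let $\mf g(U,A)$ be its quotient by the relations $(U^{\tens2}\tens I^k)^{\perm_2}$. By \eqref{eq:G}, the part of weight $n$ of $\mf g(U,A)$ is $(U^{\tens n}\tens H^0(\mc G_n))^{\perm_n}$. Hence its Chevalley--Eilenberg $j$-chains of weight $n$ are
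$$\big(U^{\tens n}\tens H^0(\mc C_n^{n-j})\big)^{\perm_n}.$$
For $U=\mbb C^n$, the part which is multilinear in the basis of $U$ is $H^0(\mc C_n^\bullet)$ itself. This fixes the signs.
\end{remark}

\begin{lemma}\label{lmm:ends}
We have $\mc H^0(\mc C^\bullet_n)=\mc J_n$. Moreover $\mc H^{n-1}(\mc C^\bullet_n)=0$ for $n\geq2$, and $\mc H^{n-2}(\mc C^\bullet_n)=0$ for $n\geq3$.
\end{lemma}
\begin{proof}
The first differential is the natural map $\FS_{X^n}\to\bigoplus_{i<j}\FS_{X^n}/\mc I_{ij}^k$. For the rest we may assume $X$ affine. The Lie superalgebra $\mf g=\mf g(U,A)$ has generators of weight one and relations of weight two. So $H_1(\mf g)$ lies in weight one and, by Hopf's formula, $H_2(\mf g)$ lies in weight two. Now apply remark \ref{rmk:lie}.
\end{proof}

\subsection{Local structure}
\begin{lemma}\label{lmm:fact}
Let $S=S'\sqcup S''$, with both parts nonempty. On the open set where $x_i\neq x_j$ for all $i\in S'$ and $j\in S''$, we have
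$$\mc C^\bullet_S=\mc C^\bullet_{S'}\boxtimes\mc C^\bullet_{S''},\qquad\mc J_S=\mc J_{S'}\boxtimes\mc J_{S''},\qquad \mc G_S=0 .$$
In particular $\mc G_S$ is supported on $\delta_S$.
\end{lemma}
\begin{proof}
Suppose $B$ meets both $S'$ and $S''$. Killing all $[\xi_i,\xi_j]$ with $i\in B\cap S'$ and $j\in B\cap S''$ turns the free Lie superalgebra on $B$ into a direct product of two free ones, which has no multilinear part. So the corresponding spaces $\Lie(B)_{ij}$ span $\Lie(B)$. The corresponding ideals $\mc I_{ij}$ are trivial on our open set, hence $\mc G_B=0$ there. The statements follow.
\end{proof}

\begin{remark}[The linear model]\label{rmk:model}
Let $\rho_n$ be the standard representation of $\perm_n$. Let $R_n=\Sym(W\tens\rho_n)$ be the ring of translation invariant polynomials on $(\mbb A^d)^n=\mbb A^d\times\Spec R_n$, and denote its irrelevant ideal again by $\mf m$. For $X=\mbb A^d$, the sheaves $\mc I_{ij},\mc J_n,\mc G_n,\mc C_n^\bullet$ come from graded $GL(W)$-equivariant $R_n$-modules $I_{ij},J_n,G_n,C_n^\bullet$. By lemma \ref{lmm:fact}, $G_n$ has finite length.

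For general $X$, \'etale coordinates at $x$ give a flat map from a neighbourhood of $(x,\dots,x)$ to $\Spec R_n$. It pulls back $I_{ij}$ to $\mc I_{ij}$, and therefore pulls back $J_n,G_n,C_n^\bullet$ to $\mc J_n,\mc G_n,\mc C_n^\bullet$. The identification $\gr_{\mf m}\FS_{X^n}=R_n(\Omega^1_X)$ is independent of coordinates, and initial forms of a subsheaf of a trivial bundle can be computed in any chart. Thus, equivariantly,
$$\gr_{\mf m}\mc G_n\simeq G_n(\Omega^1_X).$$
It follows that $\mc G_n$ is locally free of finite rank over $X$, through any of the $n$ projections. So $\mc C^p_n$ is Cohen--Macaulay of dimension $d(n-p)$. With lemma \ref{lmm:fact} we also see that $\mc C_n^\bullet$ is a resolution if and only if $C_m^\bullet$ is one for every $m\leq n$.
\end{remark}

\subsection{A depth criterion}
\begin{pps}\label{pps:depth}
Let $n\geq2$ and suppose that $C^\bullet_m$ is a resolution for all $m<n$. Then $C^\bullet_n$ is a resolution if and only if $\depth_{\mf m}J_n\geq n-1$. In that case, if $d\geq2$, there is an equivariant isomorphism $G_n\simeq H^{n-1}_{\mf m}(J_n)$.
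\end{pps}
\begin{proof}
By remark \ref{rmk:model}, $H^i_{\mf m}(C_n^p)=0$ unless $i=d(n-1-p)$. Since $p+d(n-1-p)\geq n-1$, the condition on the depth is necessary.

Assume that it holds, and consider the complex
$$Q^\bullet=[\,J_n\to C^0_n\to\cdots\to C^{n-2}_n\,],$$
with $J_n$ in degree $-1$. By lemma \ref{lmm:fact} and the hypothesis, it is exact away from the origin. Its cohomology thus has finite length, and there is a spectral sequence $E_1^{p,i}=H^i_{\mf m}(Q^p)\Rightarrow H^{p+i}(Q^\bullet)$. The column $p=-1$ lies in total degrees $\geq n-2$. The other columns lie in total degrees $\geq n-2+d$. Hence $H^j(Q^\bullet)=0$ for $j<n-2$, and lemma \ref{lmm:ends} gives exactness in the remaining positive degrees. Finally $G_n=H^{n-2}(Q^\bullet)$, which for $d\geq2$ equals $E_1^{-1,n-1}$.
\end{proof}

\section{Resolutions of diagonal ideals of a surface}
\subsection{The resolution and its invariants}
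Haiman proved that the ideal $J=\bigcap_{i<j}(x_i-x_j,y_i-y_j)$ of $\mbb C[x_1,y_1,\dots,x_n,y_n]$ satisfies $J^k=\bigcap_{i<j}(x_i-x_j,y_i-y_j)^k$, and that $J^k$ is a free $\mbb C[y_1,\dots,y_n]$-module \cite[Proposition 3.8.1, Corollary 3.8.3]{Hai01}. In particular $\mc J_n=\mc I^k_{\Delta_n}$ on any smooth surface. The same equality is clear on a curve.

\begin{theorem}\label{thm:res}
Let $d\leq2$. For all $n,k\geq1$, the complex $\mc C^\bullet_n$ is an $\perm_n$-equivariant resolution of $\mc I^k_{\Delta_n}$.
\end{theorem}
\begin{proof}
If $d=1$, then $J_n$ is free over $R_n$, which has dimension $n-1$. If $d=2$, then $y_1-y_n,\dots,y_{n-1}-y_n$ is a regular sequence on $J_n$ by Haiman's theorem. In both cases $\depth_{\mf m}J_n\geq n-1$. We conclude by proposition \ref{pps:depth}, induction on $n$ and remark \ref{rmk:model}.
\end{proof}

\begin{notat}
In any dimension, put $\mbb I_n^\bullet:=(\mc C_n^\bullet)^{\perm_n}$, $\mc V_b:=\mc G_b^{\perm_b}$ and $V_b:=G_b^{\perm_b}$. The sheaf $\mc V_b$ is supported on the small diagonal $X\subseteq S^bX$ and has a finite filtration with graded sheaf $V_b(\Omega^1_X)$. Let $\nu$ be a partition of $n$ with $m_b$ parts equal to $b$, and let $a_\nu:\prod_b(S^bX)^{m_b}\to S^nX$ be the sum of cycles. We set
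$$\mc V_\nu:=\Big({a_\nu}_*\boxtimes_b\big(\mc V_b^{\boxtimes m_b}\tens\epsilon_{m_b}^{b-1}\big)\Big)^{\prod_b\perm_{m_b}}.$$
\end{notat}

\begin{crl}\label{crl:inv}
Let $d\leq2$. Then $\mbb I^\bullet_n$ is a resolution of $(\mc I^k_{\Delta_n})^{\perm_n}$, and $\mbb I^p_n$ is the direct sum of the $\mc V_\nu$ over the partitions $\nu$ of $n$ with $n-p$ parts. For a line bundle $L$ on $X$,
$$H^*(\mc V_\nu\tens\mc D_L)\simeq\bigotimes_{b\ \mathrm{odd}}S^{m_b}H^*(\mc V_b\tens\mc D_L)\tens\bigotimes_{b\ \mathrm{even}}\Lambda^{m_b}H^*(\mc V_b\tens\mc D_L).$$
\end{crl}
\begin{proof}
The functor of invariants is exact. The group $\perm_n$ permutes the set partitions of type $\nu$ transitively, with stabilizer $\prod_b\perm_b\wr\perm_{m_b}$. Exchanging two blocks of size $b$ introduces the sign $(-1)^{b-1}$. This gives the terms, and the K\"unneth formula gives their cohomology.
\end{proof}

\subsection{The terms of the resolution}
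Let $d=2$. Put $c(r):=\max\{0,\min(k+r,k+1-r)\}$ for $r\in\mbb Z$. For $a\in\mbb Z^n$, let $\Gamma(a)$ be the graph on $\{1,\dots,n\}$ with $c(a_i-a_j)$ edges between $i$ and $j$, for $i<j$. We write $|\Gamma|$ for the number of edges of a graph, and $|a|=\sum a_i$. By work of Hogancamp and of Gorsky and Hogancamp \cite{GH22}, in the form given in \cite[Corollary 2]{Tur26}, the bigraded Hilbert series of $J^k$ is
\begin{equation}\label{eq:hilb}
h_n=(1-q)^{-n}\sum_{a\in\mbb N^n}t^{|a|}q^{|\Gamma(a)|}.
\end{equation}
For a graph $\Gamma$ on $n$ vertices let $\mathsf T_\Gamma(q):=\sum_H(q-1)^{|H|-n+1}$, where $H$ runs over the connected spanning subgraphs. This is the Tutte polynomial evaluated at $(1,q)$. It vanishes if $\Gamma$ is disconnected.

\begin{theorem}\label{thm:char}
For $d=2$ we have
\begin{equation}\label{eq:charG}
\ch G_n=\sum_{a\in\mbb N^n,\ a_1=0}t^{|a|}\,\mathsf T_{\Gamma(a)}(q),\qquad\quad\dim G_n=n^{n-3}\big(k(k+1)\big)^{n-1}.
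\end{equation}
\end{theorem}
\begin{proof}
There are unique series $\gamma_n$ such that $h_n=\sum_P\prod_{B\in P}\gamma_{|B|}$ for all $n$. By theorem \ref{thm:res},
$$\gamma_n=\frac{(-1)^{n-1}\ch G_n}{(1-q)(1-t)}.$$
On the other hand, in \eqref{eq:hilb} expand $q^{|\Gamma(a)|}=\sum_H(q-1)^{|H|}$ over all spanning subgraphs $H$, and group them by their connected components. This gives $\gamma_n=(-1)^{n-1}(1-q)^{-1}\sum_{a\in\mbb N^n}t^{|a|}\mathsf T_{\Gamma(a)}(q)$.

Let $\tau(a)=(a_n+1,a_1,\dots,a_{n-1})$. As $c(r)=c(1-r)$, the graphs $\Gamma(\tau a)$ and $\Gamma(a)$ are isomorphic. The map $\tau$ raises $|a|$ by one and sends $\mbb N^n$ bijectively onto its subset $a_1\geq1$. Multiplying the last sum by $1-t$ therefore leaves the terms with $a_1=0$. This proves the first formula.

The set $\{a\in\mbb N^n:a_1=0\}$ meets each $\tau$-orbit in $\mbb Z^n$ once, and $\tau^n$ is the translation by $(1,\dots,1)$. So $n\dim G_n$ is the number of pairs formed by a class $a\in\mbb Z^n/\mbb Z(1,\dots,1)$ and a spanning tree of $\Gamma(a)$. Each of the $n^{n-2}$ trees on $n$ labelled vertices contributes $(\sum_rc(r))^{n-1}=(k(k+1))^{n-1}$.
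\end{proof}

We turn to the invariants. By \cite[Lemma 1.5]{Sca15},
\begin{equation}\label{eq:parity}
(\mc I^{2l-1}_{\Delta_n})^{\perm_n}=(\mc I^{2l}_{\Delta_n})^{\perm_n}.
\end{equation}
By proposition \ref{pps:depth}, $V_n$ is a local cohomology module of $J_n^{\perm_n}$. So it is the same for $k=2l-1$ and $k=2l$.

\begin{pps}\label{pps:V}
Let $d=2$ and let $k$ be even. The characters of the $V_b$ are determined by
$$\sum_\nu z^{|\nu|}\prod_{s\in\nu}\frac{(q^{a(s)}t^{l(s)})^k}{(1-q^{a(s)+1}t^{-l(s)})(1-q^{-a(s)}t^{l(s)+1})}
=\exp\sum_{b,j\geq1}\frac{(-1)^{b-1}\,\ch V_b(q^j,t^j)\,z^{bj}}{j(1-q^j)(1-t^j)},$$
where $\nu$ runs over all partitions and $a(s),l(s)$ are the arm and the leg of the box $s$.
\end{pps}
\begin{proof}
By torus localization, the left side is the generating series of the equivariant Euler characteristics of $(\det\FS^{[n]})^{\tens k}$ on $(\mbb A^2)^{[n]}$. By \eqref{eq:HC} and corollary \ref{crl:inv}, so is the right side.
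\end{proof}

\begin{remark}
For $k\in\{1,2\}$, expanding to order five gives $V_1=V_2=\mbb C$, $V_3=W$, and
$$V_4=W\oplus\Lambda^2W\oplus S^3W,\qquad
V_5=\bigoplus_{a\in\{1,2,3,4,6\}}S^aW\ \oplus\ \bigoplus_{a=0}^3S^aW\tens\Lambda^2W .$$
The first four give the bundles in Scala's formulas \cite[Corollary 4.2]{Sca15}. The first new case reads
$$0\to(\mc I_{\Delta_5})^{\perm_5}\to\FS_{S^5X}\to\mc V_{(2,1,1,1)}\to\mc V_{(2,2,1)}\oplus\mc V_{(3,1,1)}\to\mc V_{(3,2)}\oplus\mc V_{(4,1)}\to\mc V_5\to0 .$$
\end{remark}

\section{Varieties of higher dimension}
\subsection{A resolution in every dimension}
For arbitrary $d$ we replace the sheaves $\mc G_B$ by complexes. The construction depends on a choice of large integers, and we have no closed formula for its terms.

\begin{theorem}\label{thm:anydim}
For all $d$ and $k$ there are complexes $\tilde{\mc G}^\bullet_B$ of coherent sheaves on $X^B$, compatible with bijections of $B$, with the following properties.
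\begin{enumerate}
\item[i)] $\tilde{\mc G}^\bullet_B=\FS_X$ if $|B|=1$; otherwise $\tilde{\mc G}^\bullet_B$ lies in degrees $1,\dots,|B|-1$.
\item[ii)] Each term is supported on $\delta_B$. Its $\mf m$-adic graded sheaf is a direct sum of Schur functors of $\Omega^1_X$, with multiplicities that are the same for all $X$ of dimension $d$.
\item[iii)] The sum $\tilde{\mc C}^\bullet_S=\bigoplus_P\boxtimes_{B\in P}\tilde{\mc G}^\bullet_B$ has an equivariant differential which makes it a resolution of $\mc J_S$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $n=|S|$. We also require the differential to be a coderivation: it is the sum, over the nonempty sets $P'$ of blocks, of degree one maps $\boxtimes_{B\in P'}\tilde{\mc G}^\bullet_B\to\tilde{\mc G}^\bullet_{\cup P'}$ applied to those blocks.

Let $n\geq2$. The maps already constructed act on $\mc B^\bullet:=\bigoplus_{P\neq\{S\}}\boxtimes_{B\in P}\tilde{\mc G}^\bullet_B$, which lies in degrees $0,\dots,n-2$. The resulting operator $\partial$ has square zero. Indeed $\partial^2$ is again a coderivation, and its components with values in a single block vanish by induction. The sections of $\mc J_S\subseteq\mc B^0$ are cycles, because $\mc J_S\subseteq\mc J_B\boxtimes\FS$ for every $B$. On the open sets of lemma \ref{lmm:fact} we have $\mc B^\bullet=\tilde{\mc C}^\bullet_{S'}\boxtimes\tilde{\mc C}^\bullet_{S''}$. So the cohomology of $\mc Q^\bullet:=\mc B^\bullet/\mc J_S$ is killed by a power of $\mf m$.

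By the Artin--Rees lemma we can successively choose integers $N_0,N_1,\dots$ such that
$$\ker\partial\cap\mf m^{N_p}\mc Q^p\subseteq\partial(\mf m^{N_{p-1}}\mc Q^{p-1}),$$
the right side being zero for $p=0$. We make this choice once, in the linear model. The sheaves $\mf m^{N_p}\mc Q^p+\partial(\mf m^{N_{p-1}}\mc Q^{p-1})$ then form an exact subcomplex $\mc Q_0^\bullet$. Put $\tilde{\mc G}^\bullet_S:=(\mc Q^\bullet/\mc Q_0^\bullet)[-1]$, and let $\tilde{\mc C}^\bullet_S$ be the cone of $\mc B^\bullet\to\mc Q^\bullet/\mc Q_0^\bullet$, shifted by $[-1]$. This proves i) and iii), with a differential of the required form. Each term is a quotient of a trivial bundle, and each step commutes with pull-back from the linear model. So ii) follows as in remark \ref{rmk:model}.
\end{proof}

\subsection{The complex $\mc C^\bullet_n$ for $d\geq3$}
We will use the fact that every finite Gorenstein subscheme of $\mbb A^3$ is a flat limit of reduced ones \cite{KMR98,CN09}.

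\begin{theorem}\label{thm:fail}
Let $k=1$. There are integers $n_0,d_0$ such that, for all $n\geq n_0$, the complex $\mc C^\bullet_n$ is not a resolution if $d\geq3$, and $\mbb I^\bullet_n$ is not a resolution if $d\geq d_0$.
\end{theorem}
\begin{proof}
Let $A=\mbb C[x,y,z]$ and $\mf g=\mf g(\mbb C^{1|1},A)$. It is generated by odd elements $\psi(f)$ and even elements $\phi(f)$, linear in $f\in A$, with relations
$$[\psi(f),\psi(g)]=[\psi(1),\psi(fg)],\qquad[\phi(f),\psi(g)]=[\phi(1),\psi(fg)],\qquad[\phi(f),\phi(g)]=0 .$$
We claim that some $H_j(\mf g)$ is nonzero in a weight greater than $j$. Suppose that this is false.

{\it Step 1.} Grade $\mf g$ by the degree $n$ in $\psi$ and the degree $l$ in $\phi$. Let $\mf k$ be the ideal $n\geq1$. The quotient $\mf a=\mf g/\mf k\simeq A$ is abelian. Fix $n\geq1$, and let $j$ be minimal such that the part $H_j(\mf k)_n$ of $\psi$-degree $n$ is nonzero. Such a $j\leq n$ exists, because $H:=H_n(\mf k)_n$ contains, in degree $l=0$, the space $H_0:=H^0(\mc I_{\Delta_n})^{\perm_n}$.

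In the Hochschild--Serre spectral sequence, the coinvariants $H_j(\mf k)_n/\mf aH_j(\mf k)_n$ survive to $H_j(\mf g)$, by minimality of $j$. They are nonzero by the graded Nakayama lemma. By our assumption they occur only in bidegrees with $n+l=j$. As $j\leq n$, this forces $j=n$ and $l=0$. So $H$ is the only homology of $\mf k$ in $\psi$-degree $n$, and it is generated by $H_0$ over $\Sym\mf a$.

{\it Step 2.} By the relations, the part of $\mf k$ of $\psi$-degree one is $A[t]$, with $\phi(f)$ acting as $tf$. The $n$-chains of $\mf k$ of $\psi$-degree $n$ therefore form the ring $(A[t]^{\tens n})^{\perm_n}$ of symmetric functions of $n$ pairs $(p_i,t_i)\in\mbb A^3\times\mbb A^1$. On it $\phi(f)$ acts as multiplication by $\sum_it_if(p_i)$. Let $D=(A^{\tens n})^{\perm_n}$, and let $T$ be the $D$-subalgebra generated by these sums. They lie in a finite $D$-module, so $T$ is a finitely generated domain, of dimension at most $4n$. By step 1, $H=TH_0$ is a nonzero ideal of $T$.

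Let $\mf n\subset D$ be the ideal of the origin. By remark \ref{rmk:lie}, the $(n-p)$-chains of $\mf k$ of bidegree $(n,l)$ are the part of $\bigoplus_PH^0(\boxtimes_{B\in P}\mc G_B)$ which is invariant under $\perm_n$ and alternating under $\perm_l$. Here $P$ runs over the partitions of $\{1,\dots,n+l\}$ into $n-p$ blocks which all meet $\{1,\dots,n\}$. The ring $D$ acts through the first $n$ points, and the differential is $D$-linear. By remark \ref{rmk:model}, these chains form a finite Cohen--Macaulay $D$-module of dimension $3(n-p)$. For $0\leq p\leq n-1$ they resolve the part of $H$ of degree $l$, and $p+3(n-p)\geq n+2$. Hence
$$H^i_{\mf n}(H)=0\qquad\text{for }i<n+2 .$$
Localize at a minimal prime of $\mf nT$. As $H$ has full support, Grothendieck's nonvanishing theorem shows that this prime has height at least $n+2$. Therefore, for every $n$,
\begin{equation}\label{eq:fibre}
\dim T/\mf nT\leq3n-2 .
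\end{equation}

{\it Step 3.} The scheme $\Spec T$ is closed in $S^n\mbb A^3\times\Spec\Sym A$, and contains all pairs $(\sum p_i,\sum t_i\,\mathrm{ev}_{p_i})$. The pairs $(Z,\xi)$, with $Z$ smoothable of length $n$ and $\xi\in H^0(\FS_Z)^*$, form a vector bundle over the closure of the locus of reduced schemes. So $(\mu(Z),\xi)\in\Spec T$ for all such pairs.

Now let $\xi$ vary in the space $(A/(x,y,z)^8)^*$, of dimension $120$. The bilinear form $\xi(fg)$ on $A$ has the isotropic subspace $(x,y,z)^4$, of codimension $20$. So its rank is at most $40$. Let $n\leq40$ be the rank for general $\xi$. The kernel of the form is then the ideal of a Gorenstein scheme of length $n$, supported at the origin, and $\xi$ vanishes on this ideal. The scheme is smoothable. Hence $\dim T/\mf nT\geq120>3n-2$, which contradicts \eqref{eq:fibre}. The claim is proved.

{\it Step 4.} Let $H_j(\mf g)$ be nonzero in weight $n_0>j$. By remark \ref{rmk:lie}, $\mc C^\bullet_{n_0}$ is not a resolution for $X=\mbb A^3$. The linear model for $d=3$ is a direct summand of the model for any $d\geq3$, namely its part of degree zero in the other coordinates. The first assertion follows from remark \ref{rmk:model}.

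For the second, let $W'$ be a super vector space and $A'=\Sym W'$. Let $\mf h(W')$ be the Lie superalgebra generated by $A'$, with parity reversed, subject to the relations $\ker(S^2A'\to A')$. The presentation above shows that $\mf g=\mf h(\mbb C^{3|1})$. In weight $n_0$ and degree $e$ in $W'$, the chain complex of $\mf h(W')$ has the form $(M_e^\bullet\tens W'^{\tens e})^{\perm_e}$, where $M_e^\bullet$ is a complex of $\perm_e$-representations independent of $W'$. We index it so that the $j$-chains lie in degree $n_0-j$. By the claim, some $M^\bullet_e$ has cohomology in positive degree. Then so does $(M^\bullet_e\tens(\mbb C^d)^{\tens e})^{\perm_e}$ for $d\geq d_0:=e$. This is a summand of $H^0(\mbb I^\bullet_{n_0})$ for $X=\mbb A^d$.

The cohomology so obtained is graded, so its support contains the origin. For general $X$ and $n\geq n_0$, complete at a cycle $n_0x+y_1+\dots+y_{n-n_0}$, with distinct points $x,y_i$, and use lemma \ref{lmm:fact}.
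\end{proof}

\begin{remark}
The failure does not come from our choice of complex. For the first $n$ at which it occurs, proposition \ref{pps:depth} shows that $\mc I_{\Delta_n}$ has depth less than $d+n-1$ at the points of $\delta_n$. So it has no right resolution of length at most $n-1$ whose $p$-th term is Cohen--Macaulay of codimension $dp$. We have not determined the least $n_0$ and $d_0$. In particular we do not know whether $\mbb I^\bullet_n$ fails already for $d=3$.
\end{remark}

\section{Applications}\label{sec:app}
In this section $X$ is a smooth projective surface.

\subsection{Cohomology of determinant line bundles}
\begin{crl}
Let $k\geq2$ be even, let $L$ be a line bundle on $X$, and put $\mc F_n=(\det\FS_X^{[n]})^{\tens k}\tens\mu^*\mc D_L$. There is a spectral sequence $E_1^{p,i}=H^i(\mbb I^p_n\tens\mc D_L)\Rightarrow H^{p+i}(X^{[n]},\mc F_n)$, and
$$\sum_{n\geq0}\chi(\mc F_n)z^n=\prod_{b\geq1}(1-z^b)^{(-1)^b\chi(X,V_b(\Omega^1_X)\tens L^b)} .$$
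Moreover, with $\mu_{\mathrm M}$ the M\"obius function,
$$\dim V_n=\frac1{n^3}\sum_{e\mid n}\mu_{\mathrm M}(n/e)(-1)^{n-e}\binom{k^2e-1}{e-1}.$$
For $k=2$ these ranks are $1,1,2,7,31,156,\dots$
\end{crl}
\begin{proof}
The first two assertions follow from \eqref{eq:HC} and corollary \ref{crl:inv}. For the third, let $X$ be abelian. Then $\chi(V_b(\Omega^1_X)\tens L^b)=b^2\chi(L)\dim V_b$, while by \cite[Theorem 5.3]{EGL01}
$$\chi(\mc F_n)=\frac{\chi(L)}n\binom{\chi(L)-(k^2-1)n-1}{n-1}.$$
Comparing the terms linear in $\chi(L)$ gives $\sum_{b\mid n}(-1)^{b-1}b^3\dim V_b=(-1)^{n-1}\binom{k^2n-1}{n-1}$. Now invert.
\end{proof}

\subsection{Bounds for the weights}
\begin{notat}
Let $\Gamma$ be a graph on $\{1,\dots,n\}$, without loops, with $k_{ij}\geq0$ edges between $i$ and $j$. Put $\mc J_\Gamma=\bigcap\mc I_{ij}^{k_{ij}}$, and let $J_\Gamma\subseteq R_n$ be its linear model. For an edge $e$ joining $i$ and $j$ we write $I_e=I_{ij}$ and $\mc I_e=\mc I_{ij}$. Suppose that $\Gamma$ is connected and $n\geq2$, and choose a spanning tree $T$. For a set of edges $F\subseteq T$ define
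$$M_F:=\bigoplus_{b\in\mbb N^T}J_{\Gamma-(F\cup\supp b)}\tens\bigotimes_{e\in T}\Lambda^{b_e}W,$$
with the summand $b$ in degree $-|b|$. This is a subcomplex of the tensor product of the Koszul complexes of the ideals $I_e$, $e\in T$, because $I_eJ_{\Gamma'-e}\subseteq J_{\Gamma'}$ for any graph $\Gamma'$ containing $e$.
\end{notat}

Where $I_e$ is the unit ideal, $M_F$ has the contractible Koszul complex of $I_e$ as a tensor factor. Since $\sum_{e\in T}I_e=\mf m$, the cohomology of $M_F$ has finite length. We write $(\alpha,\beta)$ for the weights of the diagonal torus of $GL(W)$.

\begin{lemma}\label{lmm:weights}
\begin{enumerate}
\item[i)] The weights of $H^i_{\mf m}(J_\Gamma)$ satisfy $\alpha+\beta\leq|\Gamma|-i$ and $\alpha\leq|\Gamma|-n+1$.
\item[ii)] If $\Gamma$ is connected and $n\geq2$, those of $H^i(M_F)$ satisfy $\alpha+\beta\leq|\Gamma|-1-i$ and $\alpha\leq|\Gamma|-n+1$.
\end{enumerate}
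\end{lemma}
\begin{proof}
We use induction on $n+|\Gamma|$, the case $n=1$ being trivial. If $\Gamma=\Gamma'\sqcup\Gamma''$, then $J_\Gamma=J_{\Gamma'}\tens J_{\Gamma''}\tens\Sym W$. The local cohomology of $\Sym W$ lies in degree $2$ and has weights $\alpha,\beta\leq-1$. So i) follows from the K\"unneth formula.

Let $\Gamma$ be connected. Consider a summand $b$ of $M_F$ for which $f:=|F\cup\supp b|\geq1$. It contributes $H^{i+|b|}_{\mf m}(J_{\Gamma-(F\cup\supp b)})\tens\bigotimes\Lambda^{b_e}W$ to the $i$-th local hypercohomology. Each nontrivial factor $\Lambda^{b_e}W$ has $\alpha\leq1$. By induction the weights of this contribution satisfy
$$\alpha+\beta\leq|\Gamma|-f-i,\qquad\alpha\leq(|\Gamma|-f-n+1)+f .$$
This proves ii) for $F\neq\emptyset$. It also proves the bounds of ii) for $\mbb H^i_{\mf m}(M')$, where $M'=M_\emptyset/J_\Gamma$ is the quotient by the summand $b=0$. Consider the exact sequence
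$$\mbb H^{i-1}_{\mf m}(M')\to H^i_{\mf m}(J_\Gamma)\to H^i(M_\emptyset)\to\mbb H^i_{\mf m}(M').$$
For $i\geq1$ the third term vanishes, which gives i). For $i\leq0$ the second term vanishes, which gives ii) for $F=\emptyset$.
\end{proof}

In particular, by proposition \ref{pps:depth}, every summand $S^\lambda W$ of $G_b$ satisfies
\begin{equation}\label{eq:degG}
|\lambda|\leq k\tbinom b2-b+1 .
\end{equation}

\subsection{Effective vanishing}
Fix an embedding $X\subseteq\mbb P$ in a projective space, with normal bundle $\mc N$ of rank $r$. The bundles $\Omega^1_X(2)$ and $\mc N(-1)$ are globally generated. Hence so are
$$Q:=K_X(3)=\det(\mc N(-1))\qquad\text{and}\qquad\mc N^*\tens Q(1)=\Lambda^{r-1}(\mc N(-1)).$$
We recall Griffiths vanishing: if $E$ is globally generated and $L$ is ample, then $K_X\tens S^aE\tens\det E\tens L$ has no higher cohomology for $a\geq0$ \cite[Section 7.3]{Laz04}.

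\begin{theorem}\label{thm:van}
Let $k_{ij}=k_{ji}\geq0$ be integers and let $N_1,\dots,N_n$ be nef line bundles on $X$. Put $L_i=K_X(2+\sum_{j\neq i}k_{ij})\tens N_i$. Then
$$H^p\Big(X^n,\ \Big(\bigcap_{i<j}\mc I_{ij}^{k_{ij}}\Big)\tens(L_1\boxtimes\cdots\boxtimes L_n)\Big)=0\qquad\text{for }p>0 .$$
\end{theorem}
\begin{proof}
Call a bounded complex $\mc F$ on $X^n$ \emph{good} if $\mbb H^p(\mc F(-u))=0$ for all $u\in\mbb N^n$ and $p>|u|$, where $\FS(u)=\boxtimes_i\FS_X(u_i)$. Good complexes are stable under extensions, under $\mc F\mapsto\mc F[1]$, and under $\mc F\mapsto\mc F(-v)[|v|]$ for $v\in\mbb N^n$.

Fix the $N_i$, let $\Gamma$ be the graph of the $k_{ij}$, and put $L_\Gamma=\boxtimes_iL_i$. We prove that $\mc J_\Gamma\tens L_\Gamma$ is good, by induction on $n+|\Gamma|$. For $n=1$ this is Kodaira vanishing. For disconnected $\Gamma$ it follows from the K\"unneth formula. So let $\Gamma$ be connected, with $n\geq2$, and choose a spanning tree $T$.

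{\it Step 1. Reduction to the small diagonal.} For $e\in T$ joining $i$ and $j$, put $\mc E_e=p_i^*(\Omega^1_{\mbb P}(1)|_X)\tens p_j^*\FS_X(-1)$. Evaluating at $x_j$ the linear forms which vanish at $x_i$ gives a map $\mc E_e\to\FS_{X^n}$ with image $\mc I_e$. The tensor product of the Koszul complexes of these maps has the subcomplex
$$\mc M=\bigoplus_{a\in\mbb N^T}\mc M_a[|a|],\qquad\mc M_a=\mc J_{\Gamma-\supp a}\tens\bigotimes_{e\in T}\Lambda^{a_e}\mc E_e .$$
For $a\neq0$, the sheaf $\mc M_a\tens L_\Gamma$ is the tensor product of the good sheaf $\mc J_{\Gamma-\supp a}\tens L_{\Gamma-\supp a}$ with the bundles
$$p_i^*\Omega^{a_e}_{\mbb P}(a_e+1)\tens p_j^*\FS_X(1-a_e),\qquad e\in\supp a .$$
The Koszul complex on $\mbb P$ gives a left resolution of $\Omega_{\mbb P}^{a_e}(a_e+1)$ whose $v$-th term is a sum of copies of $\FS(-v)$. Thus $\mc M_a\tens L_\Gamma[|a|-|\supp a|]$ is good, and so is $\mc M_a\tens L_\Gamma[|a|-1]$. It follows that $(\mc M/\mc J_\Gamma)[-1]\tens L_\Gamma$ is good. By the triangle $(\mc M/\mc J_\Gamma)[-1]\to\mc J_\Gamma\to\mc M$, it remains to show that $\mc M\tens L_\Gamma$ is good.

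{\it Step 2. The constituents of $\mc M$.} Like $M_F$, the complex $\mc M$ is exact away from $\delta_n$. Filter it by the subcomplexes $F^m\mc M$ obtained by replacing $\mc J_{\Gamma-\supp a}$ with $\mc J_{\Gamma-\supp a}\cap\mf m^{m-|a|}$. Near a point of $\delta_n$, take \'etale coordinates $x,y$, and frames of the $\mc E_e$ in which $\mc E_e\to\FS$ is $(x_i-x_j,y_i-y_j,0,\dots,0)$. Then $\mc M$ is the flat pull-back of the graded complex
$$\bigoplus_{c\in\mbb N^T}M_{\supp c}\tens\bigotimes_{e\in T}\Lambda^{c_e}\mbb C^r\,[|c|],$$
with $\mbb C^r$ of internal degree one. The subcomplex $F^m\mc M$ is the pull-back of the part of internal degree $\geq m$. So it is exact for $m\gg0$.

On $\delta_n\simeq X$ the bundle $\mc E_e$ restricts to $\Omega^1_{\mbb P}|_X$, and the differential of $\gr_F\mc M$ vanishes on the subbundle $\mc N^*$. We may therefore filter $\gr_F\mc M$ further, with quotients $M_{\supp c}(\Omega^1_X)\tens\bigotimes_e\Lambda^{c_e}\mc N^*[|c|]$. By lemma \ref{lmm:weights} ii), $\mc M$ is then a finite iterated extension of objects
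$$\Big(S^\lambda\Omega^1_X\tens\bigotimes_e\Lambda^{c_e}\mc N^*\Big)[j+|c|],\qquad j\geq0,\quad|\lambda|\leq|\Gamma|-1+j,\quad\lambda_1\leq|\Gamma|-n+1,$$
placed on $\delta_n$, where $\lambda=(\lambda_1,\lambda_2)$ is a partition.

{\it Step 3. Each constituent is good after twisting by $L_\Gamma$.} Put $N=\bigotimes N_i$. We have $L_\Gamma|_{\delta_n}=K_X^n(2n+2|\Gamma|)\tens N$, hence
$$S^\lambda\Omega^1_X\tens L_\Gamma|_{\delta_n}\simeq K_X\tens S^{\lambda_1-\lambda_2}(\Omega^1_X(2))\tens Q^{n-1+\lambda_2}(s)\tens N,$$
where $s=2|\Gamma|-n+3-|\lambda|-\lambda_1\geq3-j$.

If $j+|c|\geq2$, there is nothing to prove, since $\dim X=2$. If $j+|c|=1$, only $H^2$ of the untwisted bundle has to vanish. Here either $c=0$ and $s\geq2$, or there is one factor $\mc N^*$ and $s\geq3$. As $\mc N^*\tens Q(1)$ is globally generated and $n\geq2$, in both cases the bundle is a quotient of a sum of copies of $K_X\tens L$ with $L$ ample. So its $H^2$ vanishes. If $j=|c|=0$, it suffices to show that the twists by $\FS_X(-u)$, $u\in\{0,1\}$, have no higher cohomology. This is Griffiths vanishing, because $\det(\Omega^1_X(2))=Q(1)$ and $s-u\geq2$.
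\end{proof}

\subsection{Regularity of $\mc I^k_{\Delta_n}$ and $(\mc I^k_{\Delta_n})^{\perm_n}$}
Regularity is taken with respect to $\FS_X(1)^{\boxtimes n}$ on $X^n$ and to $\mc D_{\FS_X(1)}$ on $S^nX$. We write $\mc F(m)$ for the corresponding twists.

\begin{theorem}\label{thm:reg}
Let $\kappa$ be an integer such that $K_X^{-1}(\kappa)$ is nef, and let $n\geq2$, $k\geq1$. Then $\mc I^k_{\Delta_n}(m)$ has no higher cohomology for $m\geq k(n-1)+\kappa+2$, and
$$\reg(\mc I^k_{\Delta_n})\leq(k+1)(n-1)+\kappa+3,\qquad
\reg\big((\mc I^k_{\Delta_n})^{\perm_n}\big)\leq2\lceil k/2\rceil(n-1)+\kappa+3 .$$
Both bounds are equalities for $(\mbb P^2,\FS(1))$ and $\kappa=-3$. They are also equalities if $k=1$ and $K_X\simeq\FS_X(\kappa)$.
\end{theorem}
\begin{proof}
The vanishing is theorem \ref{thm:van} with all $k_{ij}=k$. Note that $\kappa\geq-3$, since $K_X(3)$ is nef.

{\it Upper bounds.} We must show that $H^i(\mc I^k_{\Delta_n}(m))=0$ for $i>0$ and $m=(k+1)(n-1)+\kappa+3-i$. For $i\leq n$ this follows from the vanishing. Let $i=n+s$ with $s\geq1$, so that $m=k(n-1)+\kappa+2-s$, and suppose that the group is nonzero.

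By theorem \ref{thm:res}, there are a partition $P$ and integers $h_B\leq2$ with $H^{h_B}(\mc G_B(m))\neq0$ and $\sum_{B\in P}(h_B-1)=s$. So at least $s$ blocks have $h_B=2$. Let $b$ be the size of one of them; then $b\leq n-s+1$. We get $H^2(X,S^\lambda\Omega^1_X(bm))\neq0$ for some summand $S^\lambda W$ of $G_b$. As $S^\lambda\Omega^1_X(2|\lambda|)$ is globally generated, $H^2(\FS_X(bm-2|\lambda|))\neq0$. By Kodaira vanishing, $bm-2|\lambda|\leq\kappa$. With \eqref{eq:degG} this gives
$$m\leq k(b-1)-2+(\kappa+2)/b .$$
On the other hand, $n\geq b+s-1$ gives $m\geq k(b-1)+\kappa+1$. Hence $\kappa+3\leq(\kappa+2)/b$, which is impossible for $\kappa\geq-3$. This proves the first bound. The second follows from the first for the exponent $2\lceil k/2\rceil-1$, by \eqref{eq:parity}.

{\it The plane.} Put $\mc F=(\mc I^k_{\Delta_n}\tens\epsilon_n^{k+1})^{\perm_n}$, a direct summand of $\pi_*\mc I^k_{\Delta_n}$. The transposition $(i\,j)$ acts on $\mc I_{ij}^k/\mc I_{ij}^{k+1}$ by $(-1)^k$. So every section $\sigma$ of $\mc F(m)$, seen on $X^n$, vanishes to order at least $k+1$ along each pairwise diagonal. Fix distinct points $p_2,\dots,p_n$ on a line. On this line $\sigma(\,\cdot\,,p_2,\dots,p_n)$ is a form of degree $m$ with at least $(k+1)(n-1)$ zeros.

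If $m<(k+1)(n-1)$, every $\sigma$ therefore vanishes at all tuples of distinct collinear points. Then $\mc F(m)$ is not globally generated, so $\mc F$ is not $m$-regular. Thus $\reg(\mc I^k_{\Delta_n})\geq\reg(\mc F)\geq(k+1)(n-1)$. For odd $k$ the sheaf $\mc F$ is the sheaf of invariants, and \eqref{eq:parity} gives the second equality for all $k$.

{\it The case $k=1$, $K_X\simeq\FS_X(\kappa)$.} The group $H^{2n}(\mc I_{\Delta_n}(\kappa))$ surjects onto $H^{2n}(K_{X^n})\simeq\mbb C$, on which $\perm_n$ acts trivially. So both regularities are at least $2n+\kappa+1$, which is the upper bound.
\end{proof}

\end{document}
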